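\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb{C}}\nc{\QQ}{\mathbb{Q}}\nc{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\nc{\cA}{\mathcal{A}}\nc{\cC}{\mathcal{C}}\nc{\cE}{\mathcal{E}}\nc{\cF}{\mathcal{F}}
\nc{\cH}{\mathcal{H}}\nc{\cK}{\mathcal{K}}\nc{\cL}{\mathcal{L}}\nc{\cO}{\mathcal{O}}
\nc{\cP}{\mathcal{P}}\nc{\cR}{\mathcal{R}}\nc{\cT}{\mathcal{T}}\nc{\cV}{\mathcal{V}}\nc{\cZ}{\mathcal{Z}}
\nc{\Db}{\mathbf{D}^{\mathrm{b}}}\nc{\Cl}{\mathcal{C}\!\ell}\nc{\rH}{\mathrm{H}}\nc{\tH}{\widetilde{\rH}}
\nc{\cEnd}{\mathcal{E}\!\mathit{nd}}\nc{\cHom}{\mathcal{H}\mathit{om}}\nc{\cRHom}{\mathbf{R}\cHom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Br}{Br}

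\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}

\title[A categorical Torelli theorem for conic bundles]{Spinor modifications and\\ a categorical Torelli theorem for conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov proved that two flat conic bundles over $S$ are spinor modifications of each other if their kernel categories are related by an $S$-linear t-exact equivalence. We show that t-exactness is automatic up to shift. We also remove $S$-linearity under numerical conditions on $2K_S+\Delta$; for standard conic bundles over surfaces it suffices that $(2K_S+\Delta)^2\ne0$. Over $\P^2$ we find all pairs of standard conic bundles with equivalent kernel categories: besides spinor modifications, only the two projections of a Verra threefold occur. In particular, the kernel category of a standard conic bundle over $\P^2$ determines its birational type. We show that this fails over some other rational surfaces.
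\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a flat conic bundle with quadratic form $q\colon\cL\to\mathrm{Sym}^2\cE^\vee$. The part of $\Db(X)$ that does not come from the base is the \emph{kernel category} $\Ker(X/S)=\Ker(f_*)$, and by \cite{K08}
\begin{equation}\label{eq:sod}
\Db(X)=\langle\Ker(X/S),f^*\Db(S)\rangle,\qquad \Ker(X/S)\simeq\Db(S,\Cl_0(q)),
\end{equation}
where $\Cl_0(q)$ is the even Clifford algebra. This paper asks how much of the conic bundle can be recovered from this category.

Kuznetsov \cite{K25} answered the question for the category equipped with its t-structure and its $S$-linear structure. He calls a rank~2 vector bundle $\cF\in\Ker(X/S)$ with $c_1(\cF)=K_{X/S}$ in $\Pic(X/S)$ an \emph{abstract spinor bundle}, and attaches to it a flat conic bundle $X_\cF/S$ with even Clifford algebra $f_*\cEnd(\cF)$, a \emph{spinor modification} of $X/S$. By his modification theorem \cite[Theorem~1.2]{K25}, three conditions on a flat conic bundle $X'/S$ are equivalent: $X'$ is a spinor modification of $X$; the even Clifford algebras are $S$-linearly Morita equivalent; there is an $S$-linear t-exact Fourier--Mukai equivalence $\Ker(X'/S)\simeq\Ker(X/S)$. Our aim is to remove the assumptions on the equivalence from the last condition.

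\subsection{Equivalences of kernel categories}

Two of the three assumptions can always be dropped. We denote by $\cF^0_{X/S}$ the canonical spinor bundle, which corresponds to $\Cl_0(q)$ in~\eqref{eq:sod}.

\begin{theorem}\label{thm:linear}
Let $X/S$ and $X'/S$ be flat conic bundles. Every $S$-linear equivalence $\Phi\colon\Ker(X'/S)\to\Ker(X/S)$ becomes t-exact after a shift. After this shift $\cF=\Phi(\cF^0_{X'/S})$ is an abstract spinor bundle, and $X'\cong X_\cF$.
\end{theorem}

Without $S$-linearity one has to reconstruct the base as well.

\begin{definition}
Conic bundles $X/S$ and $X'/S'$ are {\sf spinor equivalent} if there is an isomorphism $g\colon S'\to S$ such that $X'/S'$ is a spinor modification of $g^*X/S'$.
\end{definition}

Spinor equivalent conic bundles have equivalent kernel categories, and if their general fibers are smooth they are birational \cite[Lemma~2.21]{K25}. The converse of the first statement is governed by the divisor
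\begin{equation*}
D=2K_S+\Delta,
\end{equation*}
where $\Delta$ is the discriminant divisor of $X/S$.

\begin{theorem}\label{thm:ample}
Let $X/S$ and $X'/S'$ be flat conic bundles with smooth general fibers over projective Gorenstein varieties. Assume $D\cdot C\ne0$ for every integral curve $C\subset S$. Then any equivalence $\Ker(X'/S')\simeq\Ker(X/S)$ is t-exact up to shift, and if one exists, $X/S$ and $X'/S'$ are spinor equivalent.
\end{theorem}

In the remaining results the ground field is $\CC$ and all bases are projective. A conic bundle over a surface is \emph{standard} if $X$ is smooth and $\rho(X)=\rho(S)+1$.

\begin{theorem}\label{thm:smooth}
Let $X/S$ and $X'/S'$ be flat conic bundles with smooth total spaces and equivalent kernel categories.
\begin{renumerate}
\item If $D^{\dim S}\ne0$, there is a birational map $X'\dashrightarrow X$ covering a birational map $S'\dashrightarrow S$.
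\item If both are standard conic bundles over surfaces, they are spinor equivalent, unless $D^2=0$ and one of $D$, $-D$ is nef.
\end{renumerate}
\end{theorem}

The exception in (ii) consists of three cases: $D$ is numerically trivial, or it is not and $D$ or $-D$ is nef. In each case the conclusion fails for some conic bundles over rational surfaces, see \S\ref{ss:examples} and \S\ref{ss:verra}.

\subsection{Conic bundles over the plane}

For $S=\P^2$ the above theorems leave out only discriminants of degree~6. We settle this case too, with no generality assumption. A {\sf Verra threefold} is a smooth divisor of bidegree $(2,2)$ in $\P^2\times\P^2$, or a smooth double covering of the flag variety $\mathrm{Fl}\subset\P^2\times\P^2$ branched at a divisor of bidegree $(2,2)$. Its two projections to $\P^2$ are standard conic bundles with sextic discriminants.

\begin{theorem}\label{thm:plane}
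Let $X/\P^2$ be a standard conic bundle and let $X'/S'$ be a flat conic bundle with $X'$ smooth. Then $\Ker(X'/S')\simeq\Ker(X/\P^2)$ if and only if
\begin{renumerate}
\item $X/\P^2$ and $X'/S'$ are spinor equivalent, or
\item they are spinor equivalent to the two projections of a Verra threefold.
\end{renumerate}
\end{theorem}

\begin{corollary}\label{cor:bir}
Standard conic bundles over $\P^2$ with equivalent kernel categories are birational.
\end{corollary}

Over other surfaces we do not classify the exceptions in Theorem~\ref{thm:smooth}(ii), but we show that Corollary~\ref{cor:bir} does not extend to all of them.

\begin{proposition}\label{prop:nonbir}
There are standard conic bundles $X_1/S_1$ and $X_2/S_2$ over rational surfaces such that $\Ker(X_1/S_1)\simeq\Ker(X_2/S_2)$ and $X_1$ is not birational to $X_2$.
\end{proposition}

\begin{remark}
For the conic bundles attached to general one-nodal Gushel--Mukai threefolds, Corollary~\ref{cor:bir} was proved by Grzelakowski, Rampazzo, and Zhang \cite{GRZ} by means of intermediate Jacobians. See also \cite{JM} for a categorical Torelli theorem for double coverings of~$\mathrm{Fl}$. Theorem~\ref{thm:ample} is an analogue of the Bondal--Orlov theorem \cite{BO}; for a version of the latter with a nowhere torsion canonical bundle, and for stacks, see \cite{IO}. Theorem~\ref{thm:smooth} is modeled on the results of Kawamata \cite{Ka} for varieties.
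\end{remark}

\subsection{Outline of the proofs}

The starting point is that the Nakayama functor permutes transitively the simple modules over each fiber of $\Cl_0(q)$. Abe and Hoshino \cite[Proposition~2.14]{AH} observed that a self-injective algebra with this property has only trivial tilting complexes. In \S\ref{sec:kernel} we use the same mechanism to recover the t-structure, first in the relative and then in the absolute setting. In \S\ref{sec:smooth} we study the support of a Fourier--Mukai kernel, as in \cite{Ka}, and compare discrepancies, as in \cite{CI05}.

Sextic discriminants are treated in \S\ref{sec:sextic}. We show that up to spinor modification there are just three types of such conic bundles. Following the strategy of Bayer and Perry \cite{BP}, we lift an equivalence to twisted K3 surfaces. For each of the three types certain reflections of the Mukai lattice are available, and a Euclidean algorithm moves the image of the class of a point to one of two positions. The global Torelli theorem then identifies the conic bundle.

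\subsection*{Conventions}

As in \cite{K25}, schemes are separated and of finite type over a field $\Bbbk$ of characteristic not~2, and conic bundles are flat over an integral base. Modules are coherent right modules, functors between derived categories are derived, and equivalences are $\Bbbk$-linear and triangulated. A functor $\Phi$ is \emph{$S$-linear} if there are isomorphisms $\Phi(M\otimes H)\cong\Phi(M)\otimes H$, functorial in $M$ and in the perfect complex $H$ on $S$. We write $M_s$ for the derived fiber at a closed point $s$, and $\equiv$ for numerical equivalence. Objects attached to $X'/S'$ carry a prime.

\section{Equivalences of kernel categories}\label{sec:kernel}

We put $\cR=\Cl_0(q)$ and identify $\Ker(X/S)$ with $\Db(S,\cR)$; this identification is $S$-linear and t-exact \cite[Theorem~2.10]{K25}. An object $M$ is perfect over $\cR$ if and only if for every $N$ one has $\Hom(M,N[i])=0$ for $i\gg0$, as one sees by taking $N$ simple. So every equivalence preserves perfect objects.

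\subsection{The Nakayama functor}

Let $\nu=-\otimes_\cR\cR^\vee$. Recall from \cite[\S3]{K08} that the odd part $\Cl_1(q)$ of the Clifford algebra is an invertible $\cR$-bimodule with square $\cR\otimes\cL^{-1}$. The first part of the next lemma is well known, cf.\ \cite[Proposition~3.4]{CI12}.

\begin{lemma}\label{lem:nu}
\begin{renumerate}
\item There is a bimodule isomorphism $\cR^\vee\cong\Cl_1(q)\otimes(\det\cE\otimes\cL)^{-1}$. Hence $\nu$ is a t-exact autoequivalence, and if the general fiber of $X/S$ is smooth then $\nu^2\cong-\otimes\cO_S(\Delta)$.
\item Locally on $S$ the functor $\nu$ is the twist by an involution of $\cR$. For every closed point $s$ the algebra $\cR_s$ is self-injective, has no nontrivial central idempotents, and $\nu$ permutes its simple modules transitively.
\end{renumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda\colon\Cl_1(q)\to\det\cE\otimes\cL$ be the projection to the top component. At a geometric point choose an orthogonal basis $e_1,e_2,e_3$. For an even monomial $e_I$ and an odd monomial $e_J$ we have $\lambda(e_Ie_J)=\lambda(e_Je_I)$, and this is $\pm1$ if $J$ is the complement of $I$ and $0$ otherwise. As $S$ is reduced, $(x,a)\mapsto\lambda(xa)=\lambda(ax)$ is a perfect pairing, and it gives the bimodule isomorphism. Finally, $\cO_S(\Delta)\cong(\det\cE)^{-2}\otimes\cL^{-3}$.

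(ii) Since $q$ vanishes nowhere, locally there is a section $e$ of $\cE$ with $q(e)$ invertible. Then $\Cl_1(q)=e\cR=\cR e$, so $\nu$ is the twist by conjugation with $e$. In particular $\cR_s^\vee\cong\cR_s$ as a module, so $\cR_s$ is self-injective. The other two claims may be checked over the algebraic closure of the residue field, where we take $e_1=e$. If $q_s$ has rank~3 or~1, then $\cR_s$ is a matrix algebra or an exterior algebra, and has one simple module. If $q_s$ has rank~2, with $q(e_3)=0$, then $\cR_s$ is a quotient of the path algebra of the cyclic quiver with two vertices \cite[Remark~2.4]{K25}, so it has no nontrivial central idempotents. Its two simple modules are distinguished by the nonzero eigenvalue of $e_1e_2$, and conjugation with $e_1$ changes its sign.
\end{proof}

For $M\in\Db(S,\cR)$ let $t_s(M)$ be the largest $i$ with $s\in\Supp\cH^i(M)$, and let $t_s(M)=-\infty$ if $s\notin\Supp M$. This is an upper semicontinuous function of $s$.

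\begin{lemma}\label{lem:detect}
Let $N\in\Db(S,\cR)$ have support $\{s\}$ and satisfy $\nu N\cong N$, and let $b$ be the lowest degree of its cohomology. Then for every $M$
\begin{equation*}
\inf\{i\mid\Hom(M,N[i])\ne0\}=b-t_s(M).
\end{equation*}
The same is true in $\Db(\cR_s)$.
\end{lemma}

\begin{proof}
We may localize at $s$ and assume that $t=t_s(M)$ is finite. Then $\Hom(M,N[i])$ is zero for $i<b-t$ and equals $\Hom(\cH^t(M),\cH^b(N))$ for $i=b-t$. The module $\cH^t(M)$ has a simple quotient at $s$. The module $\cH^b(N)$ has finite length and is $\nu$-invariant, so by Lemma~\ref{lem:nu} it contains every simple module at $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

The object $P=\Phi(\cR')$ is perfect. For $M\in\Db(S,\cR')$ and a perfect complex $H$ on $S$, linearity gives isomorphisms
\begin{equation}\label{eq:yoneda}
\Hom_S(H,M)\cong\Hom(\cR'\otimes H,M)\cong\Hom(P\otimes H,\Phi M)\cong\Hom_S(H,\cRHom_\cR(P,\Phi M)),
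\end{equation}
functorial in $H$. For $M=\cR'$ the Yoneda lemma shows that $\cRHom_\cR(P,P)\cong\cR'$ as a complex on~$S$. Hence for each closed point $s$ we have $P_s\ne0$ and $\Hom_{\cR_s}(P_s,P_s[i])=0$ for $i\ne0$. Since $P_s$ is perfect, also
\begin{equation*}
\Hom_{\cR_s}(P_s,\nu P_s[i])\cong\Hom_{\cR_s}(P_s,P_s[-i])^\vee=0\qquad\text{for $i\ne0$.}
\end{equation*}
Lemma~\ref{lem:detect} with $M=P_s$ and $N=P_s\oplus\nu P_s$ shows that $P_s$ is concentrated in one degree. A module of finite projective dimension over a self-injective algebra is projective. As $S$ is connected, after a shift $P$ is a vector bundle whose fibers are projective, that is, a locally projective $\cR$-module.

The functor $\cHom_\cR(P,-)$ is therefore exact, and by \eqref{eq:yoneda} it kills no nonzero module. A bounded coherent complex on $S$ lies in degrees $\ge0$ if and only if it receives no nonzero morphisms from perfect complexes lying in degrees $<0$; this follows from approximation by perfect complexes \cite[Theorem~4.1]{LN}. So by \eqref{eq:yoneda} an object $M$ lies in degrees $\ge0$ if and only if $\Phi M$ does, and $\Phi$ is t-exact.

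Tensoring with perfect complexes supported at one point, we see that $\Phi$ preserves supports. So it induces equivalences $\Coh(U,\cR')\simeq\Coh(U,\cR)$ for all open $U\subset S$. They are $\cO(U)$-linear, because a function on $U$ is a fraction $\cO_S\leftarrow H\to\cO_S$ of morphisms of perfect complexes. Thus $\cR'\cong\cEnd_\cR(P)$ as $\cO_S$-algebras, and $-\otimes_{\cR'}P$ is an $S$-linear t-exact Fourier--Mukai equivalence taking $\cR'$ to~$P$. By \cite[Theorem~1.2]{K25} and its proof, the image $\cF$ of the canonical spinor bundle under such an equivalence is an abstract spinor bundle, and $X'\cong X_\cF$.\qed

\subsection{Proof of Theorem~\ref{thm:ample}}

Let $S$ and $S'$ be projective and Gorenstein, let the general fibers be smooth, and let $\Phi\colon\Db(S',\cR')\to\Db(S,\cR)$ be any equivalence. Put $n=\dim S$. By Serre duality on $S$ and Lemma~\ref{lem:nu}, the category of perfect $\cR$-modules has a Serre functor, and
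\begin{equation}\label{eq:serre}
\mathsf{S}=\nu(-)\otimes\omega_S[n],\qquad\mathsf{S}^2\cong-\otimes\cO_S(D)[2n].
\end{equation}
For a closed point $s\in S'$ choose a system of parameters $\underline x$ at $s$, regular if $s$ is a regular point, and put $\cZ_s=\cR'\otimes\cO_{S',s}/(\underline x)$. This is a perfect module with support $\{s\}$, and $\nu\cZ_s\cong\cZ_s$.

\begin{lemma}\label{lem:points}
We have $\dim S'=n$, and $D\cdot C=0$ for every curve $C\subset\Supp\Phi(\cZ_s)$. If this support is finite, it is a single point $g(s)$, the complex $\Phi(\cZ_s)$ is concentrated in a single degree $m(s)$, and
\begin{equation}\label{eq:top}
t_{g(s)}(\Phi M)=t_s(M)+m(s)\qquad\text{for all $M\in\Db(S',\cR')$.}
\end{equation}
The map $g$ is injective on the set where it is defined.
\end{lemma}

\begin{proof}
Put $N=\Phi(\cZ_s)$. Equivalences commute with Serre functors, so $\nu N\otimes\omega_S[n]\cong N[\dim S']$. Hence $\dim S'=n$ and $N\otimes\cO_S(D)\cong N$. If a curve $C$ lies in the support of $\cH^i(N)$, pull this sheaf back to the normalization of $C$, divide by torsion, and compare degrees; this gives $D\cdot C=0$.

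Let $\Supp N$ be finite, so that $\nu N\cong N$. The decomposition of $N$ according to the points of its support gives central idempotents of $\End(N)\cong\cR'/(\underline x)$. This algebra is a nilpotent extension of~$\cR'_s$, so by Lemma~\ref{lem:nu} there is only one point. Since $\Hom(N,N[i])=0$ for $i<0$, Lemma~\ref{lem:detect} shows that $N$ lies in one degree. The same lemma, applied to both sides of $\Hom(M,\cZ_s[i])\cong\Hom(\Phi M,N[i])$, gives \eqref{eq:top}. Taking $M=\cZ_{s_1}$ with $s_1\ne s$ we get injectivity.
\end{proof}

Under the assumption of Theorem~\ref{thm:ample} the map $g$ is defined at all closed points. By \eqref{eq:top} we have $g^{-1}(\Supp\Phi M)=\Supp M$. Choosing $M$ so that $\Phi M$ is simple, we see that $g$ is surjective. Every closed set is a support, so $g$ is a homeomorphism on closed points, and hence extends to a homeomorphism $S'\to S$. Furthermore,
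\begin{equation*}
m(s)=t_{g(s)}(\Phi\cR')=-t_s(\Phi^{-1}\cR)
\end{equation*}
is both upper and lower semicontinuous, hence constant. After a shift $m=0$, and then $\Phi$ is t-exact by \eqref{eq:top}.

The rest is Gabriel's reconstruction argument, cf.\ \cite{BD}. Passing to Serre quotients, $\Phi$ induces equivalences $\Coh(U,\cR')\simeq\Coh(g(U),\cR)$ for open $U\subset S'$, compatible with restrictions. The center of $\cR$ is $\cO_S$, because $\cR$ is generically Azumaya and $\cR/\cO_S$ is torsion free, and similarly for $\cR'$. So the centers of these two categories are $\cO(U)$ and $\cO(g(U))$. Their identification makes $g$ an isomorphism of schemes and $\Phi$ a Morita equivalence that is linear over the base. It remains to apply \cite[Theorem~1.2]{K25}.\qed

\section{Conic bundles with smooth total space}\label{sec:smooth}

From now on $\Bbbk=\CC$, the bases are projective, and the total spaces are smooth. Then the bases and the general fibers are smooth, and all objects of $\Db(S,\cR)$ are perfect. Let $\beta\in\Br(\CC(S))$ be the class of $\cR$ at the generic point. It determines the generic fiber of $X/S$.

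\subsection{The support of a Fourier--Mukai kernel}

The bounded derived category of an abelian category has a unique dg enhancement \cite{CNS}. So if the kernel categories are equivalent, there is a dg equivalence $\Phi\colon\Db(S',\cR')\to\Db(S,\cR)$, and from now on we use only such equivalences. By \cite{To}, $\Phi$ is given by a complex of bimodules $\cK\in\Db(S'\times S,\cR'^{\mathrm{op}}\boxtimes\cR)$.

Let $\Gamma=\Supp\cK$, with projections $p'$ to $S'$ and $p$ to $S$; both are surjective. The fiber of $p'$ over $s$ is $\Supp\Phi(\cZ_s)$. A dg equivalence commutes with Serre functors at the level of bimodules, so \eqref{eq:serre} gives $\cK\otimes p'^*\cO(D')\cong\cK\otimes p^*\cO(D)$. Comparing degrees on curves as in Lemma~\ref{lem:points}, we get
\begin{equation}\label{eq:crepant}
p'^*D'\equiv p^*D\qquad\text{on $\Gamma$.}
\end{equation}
In particular, $D\equiv0$ if and only if $D'\equiv0$.

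\begin{lemma}\label{lem:graph}
If $p'$ has a finite fiber, then $\Gamma$ contains the graph of a birational map $g\colon S'\dashrightarrow S$ with $g^*\beta=\beta'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:points} the proper map $p'$ is bijective over a dense open subset $U$. As $U$ is normal and the characteristic is zero, $p'^{-1}(U)$ is the graph of a morphism $g\colon U\to S$. It is injective, hence birational. Shrink $U$ so that $g$ is an open embedding and $\cR'$ and $g^*\cR$ are Azumaya.

The pushforward $P$ of $\cK$ to $U$ has fibers $\Phi(\cZ_s)$, so after a shift it is a vector bundle. We have $\cZ_s=L^{\oplus2}$ with $L$ simple. Since $\End(\Phi L)=\CC$, the module $\Phi L$ is killed by the maximal ideal of $g(s)$ and is simple. Hence $P$ has rank~4, and the two actions of $\cO_U$ on it agree, since they agree on fibers. Thus the rank~16 Azumaya algebra $\cR'^{\mathrm{op}}\otimes g^*\cR$ has a module of rank~4, so it is split.
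\end{proof}

\subsection{Standard conic bundles}

Let $\dim S=2$. We use the following facts, see \cite{AM}, \cite[Chapitre~I]{B77}, and \cite[\S3]{Pr}. The curve $\Delta$ is nodal. In suitable analytic coordinates $u,v$ the form $q$ is $\langle1,1,u\rangle$ near a smooth point of $\Delta$ and $\langle1,u,v\rangle$ near a node, where therefore $\beta=(u,v)$. The conic bundle is standard if and only if $\beta$ ramifies along every component of $\Delta$, and then $\cR$ is a maximal order.

Call an order on $S$ {\sf regular} if all its left and right modules that are locally free over $\cO_S$ are locally projective. The order $\cR\cong\cR^{\mathrm{op}}$ is regular, because the fibers of such a module have finite projective dimension over the self-injective algebras $\cR_s$.

\begin{lemma}\label{lem:morita}
Regular maximal orders $\cA$, $\cA'$ on a smooth surface $S$ with the same Brauer class are $S$-linearly Morita equivalent. In particular, standard conic bundles over $S$ with $\beta=\beta'$ are spinor modifications of each other.
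\end{lemma}

\begin{proof}
In a Morita bimodule over $\CC(S)$ choose a nonzero reflexive coherent $\cA'$-$\cA$-subbimodule $P$ of full rank. It is locally free over $\cO_S$, hence locally projective on both sides. By maximality each order is the endomorphism algebra of $P$ over the other. A finitely generated projective module is a generator over its endomorphism ring, so $P$ is invertible. The last claim follows by \cite[Theorem~1.2]{K25}.
\end{proof}

The next lemma says that $\cR$ is terminal in the sense of \cite{CI05}.

\begin{lemma}\label{lem:terminal}
Let $X/S$ be standard, let $p\colon W\to S$ be a birational morphism of smooth projective surfaces, and let $B\subset W$ be the ramification divisor of $\beta$. Then $2K_W+B=p^*D+Z$, where $Z$ is effective and its support is the exceptional locus of $p$.
\end{lemma}

\begin{proof}
Since $p_*B=\Delta$, the divisor $Z$ is exceptional. In terms of discrepancies, the coefficient of an exceptional curve $e$ in $Z$ is $a(e;S,0)+a(e;S,\Delta)+\mathrm{mult}_eB$. The first term is at least~$1$ and the second is at least~$-1$. Both bounds are attained only for the exceptional divisor of the blowup of a node of~$\Delta$. The residue of $(u,v)$ along it is $u/v$, which is not a square, so in that case $e\subset B$.
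\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

(i) Exchanging the two conic bundles, we may assume $D'^n\ne0$. Suppose $p'$ has no finite fibers. Then $\Gamma$ contains a variety $Y$ of dimension $n+1$ dominating $S'$. Let $H$ be ample on $S$. Then $(p'^*D')^n\cdot p^*H\cdot Y\ne0$, because $p^*H$ is ample on the fibers of $p'$, whereas $(p^*D)^n\cdot p^*H\cdot Y=0$, because $\dim S=n$. This contradicts \eqref{eq:crepant}. So Lemma~\ref{lem:graph} applies, and the generic fibers of $X'$ and $g^*X$ are isomorphic.

(ii) Assume we are not in the exceptional case. Then $D\not\equiv0$, so there is an integral curve $C'\subset S'$ with $D'\cdot C'\ne0$. Suppose $p'$ has no finite fibers, and choose an irreducible surface $Y\subset\Gamma$ with $p'(Y)=C'$. If $p(Y)$ is a curve, then $Y=C'\times p(Y)$, and the curves $C'\times\{s\}$ contradict \eqref{eq:crepant}. If $p(Y)=S$, then $p^*D\vert_Y$ is numerically a pullback from $C'$, so $D^2=0$ and one of $\pm D$ is nef, contrary to the assumption.

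Thus Lemma~\ref{lem:graph} gives a birational map $g$. Let $W$ be a resolution of its graph. By Lemma~\ref{lem:terminal} we have $p^*D+Z=2K_W+B=p'^*D'+Z'$, so $Z\equiv Z'$ by \eqref{eq:crepant}. Write $Z-Z'=A-A'$ with $A$ and $A'$ effective and without common components. Then $A^2=A\cdot A'\ge0$ and $A$ is $p$-exceptional, so $A=0$. Likewise $A'=0$. Hence $Z=Z'$, the morphisms $p$ and $p'$ contract the same curves, and $g$ is an isomorphism. We conclude by Lemma~\ref{lem:morita}.\qed

\subsection{Counterexamples}\label{ss:examples}

Uehara \cite{Ue} found non-isomorphic relatively minimal rational elliptic surfaces $S$, $S'$ with $\Db(S)\simeq\Db(S')$. The conic bundles $S\times\P^1$ and $S'\times\P^1$ then have equivalent kernel categories and are not spinor equivalent; here $-D$ is nef and $D\not\equiv0$. To prove Proposition~\ref{prop:nonbir} we construct a ramified variant of this example, with $D$ nef and $D\not\equiv0$. We need a form of the McKay correspondence, which will also be used in \S\ref{sec:sextic} (for the case needed there, cf.\ \cite{Xi}).

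\begin{lemma}\label{lem:mckay}
Let $\pi\colon\tilde T\to T$ be the minimal resolution of a projective surface with ordinary double points. Let $\cC$ be an order on $T$ that, analytically near each double point, is a matrix algebra over $\CC\{x,y\}\rtimes\{\pm1\}$. Then $\cC$ extends from the smooth locus to an order $\tilde\cC$ on $\tilde T$, Azumaya near the exceptional curves, such that $\pi_*\tilde\cC=\cC$ and $\pi_*\colon\Db(\tilde T,\tilde\cC)\to\Db(T,\cC)$ is an equivalence.
\end{lemma}

\begin{proof}
By \cite{KV}, near a double point $\cC\cong\pi_*\cEnd(\cT)$, where $\cT$ is a sum of copies of the tilting generator $\cO\oplus\cO(1)$. Glue the algebras $\cEnd(\cT)$ to $\cC$; the result is algebraic by GAGA. That $\pi_*$ is an equivalence can be checked over the completions at the double points, where it is the McKay equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonbir}]
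\emph{The surfaces.} Let $E$ be an elliptic curve without complex multiplication, with points $x$ of order~5 and $y$ of order~2. Let $G=\langle\rho,\sigma\rangle\times\langle\theta\rangle\times\langle\iota\rangle$, where the first factor is dihedral, $\rho^5=\sigma^2=1$, and $\theta$, $\iota$ have order~2. For $a\in\{1,2\}$ let $\rho,\sigma,\theta,\iota$ act on $E$ by translation by $ax$, by $-1$, by translation by $y$, and trivially. Let $C$ be the fiber product of the $\langle\rho,\sigma\rangle$-covering $\P^1\to\P^1$, with ramification indices $2,2,5$, and of a double covering of $\P^1$ branched at six general points, with involution $\iota$. We let $\theta$ act trivially on $C$.

The nontrivial stabilizers on $E\times C$ have order~2. They are generated either by an involution with isolated fixed points or by $\iota$, which fixes fibers over $C$. So for each $a$ the quotient $T_a=(E\times C)/G$ has only ordinary double points. Its minimal resolution $S_a\to\P^1$ is a relatively minimal elliptic surface with two fibers of type $\mathrm{I}_0^*$ and one multiple fiber $5F_0$. Hence $\chi(\cO_{S_a})=1$ and $K_{S_a}=-F_0$, so $S_a$ is rational. Let $\Delta_a\sim30F_0$ be the union of the fibers over the six points.

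\emph{The equivalence.} The Fourier transform and the twist by $\cO_E(0)$ commute with $-1$, and the group they generate acts on $E\times\Pic^0(E)\subset\mathrm{Aut}\,\Db(E)$ through the whole of $\mathrm{SL}_2(\ZZ)$ \cite{Mu}. Choose an element whose matrix is $\mathrm{diag}(2,3)$ modulo~5 and the identity modulo~2. It conjugates the first action of $G/\langle\iota\rangle$ to the second. Its kernel $\cP$, a simple sheaf up to shift, is therefore invariant, and so admits a linearization twisted by a cocycle $\gamma_0$ of $G/\langle\iota\rangle$ with values in $\CC^*$.

Let $\gamma_1$ be the pullback to $G$ of a cocycle representing the nonzero class in $\rH^2(\langle\theta,\iota\rangle,\CC^*)$. The kernel $\cP\boxtimes\cO_{\mathrm{diag}(C)}$ and its inverse induce mutually inverse functors between the $\gamma_1$-twisted $G$-equivariant derived category for the first action and the $\gamma_2$-twisted one for the second, where $\gamma_2=\gamma_1\gamma_0$ (cf.\ \cite{Pl}). In other words, $\Db(T_1,\cC_1)\simeq\Db(T_2,\cC_2)$ for the crossed products $\cC_a=\cO_{E\times C}*_{\gamma_a}G$. In both of them the lifts of $\theta$ and $\iota$ anticommute, since $\gamma_0$ is trivial on $\langle\theta,\iota\rangle$.

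\emph{The conic bundles.} Analytically locally $\cC_a$ is a matrix algebra over the skew group algebra of the cyclic stabilizer. So Lemma~\ref{lem:mckay} gives a derived equivalent regular order $\tilde\cC_a$ on $S_a$, locally free over $\cO_{S_a}$ and Azumaya outside $\Delta_a$. At a generic point of $\Delta_a$ its completion is Morita equivalent to a crossed product of a discrete valuation ring with $\langle\theta,\iota\rangle$. The quotient of this crossed product by a uniformizer is $(\CC(E)\times\CC(E))\rtimes\langle\theta\rangle$, where $\theta$ exchanges the two factors because it anticommutes with $\iota$. This algebra is simple, and its center is a quadratic extension of the residue field of $S_a$. Hence $\tilde\cC_a$ is a maximal order \cite{AG}, ramified exactly along $\Delta_a$.

Its Brauer class has period~2, as $\rH^2(G,\CC^*)$ is killed by~2, and hence index~2 \cite{dJ}. Since $\Delta_a$ is smooth, \cite[\S4]{AM} provides a standard conic bundle $X_a/S_a$ with this class. By Lemma~\ref{lem:morita} we get $\Ker(X_1/S_1)\simeq\Ker(X_2/S_2)$.

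\emph{Non-birationality.} The divisor $4K_{S_a}+\Delta_a\sim26F_0$ is effective. By Sarkisov's theorem \cite{Sa}, any birational map $X_1\dashrightarrow X_2$ then covers a birational map $g\colon S_1\dashrightarrow S_2$, and $g$ preserves the Brauer classes. By Lemma~\ref{lem:terminal} it identifies the linear systems $|mD_a|$, where $D_a\sim28F_0$, so it respects the elliptic fibrations. It takes $\Delta_1$ to $\Delta_2$, because their components are the irrational ramification curves. The induced automorphism of $\P^1$ preserves a set of six general points, so it is trivial.

Thus the generic fibers of $S_1$ and $S_2$ are isomorphic over $\CC(\P^1)$. Over the completion at the multiple fiber they are torsors under $\bar E=E/\langle y\rangle$, with classes $\bar x$ and $2\bar x$ of order~5 in $\rH^1(\CC(\!(t)\!),\bar E)\cong\bar E_{\mathrm{tors}}$. As $\mathrm{Aut}(\bar E,0)=\{\pm1\}$, we get $2\bar x=\pm\bar x$, a contradiction.
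\end{proof}

\section{Conic bundles with sextic discriminant}\label{sec:sextic}

In \S\S\ref{ss:verra}--\ref{ss:k3} all conic bundles are standard over $\P^2$ with $\deg\Delta=6$. We twist the quadratic form so that $\cL=\cO$ and $\det\cE=\cO(-3)$. By Lemma~\ref{lem:nu} and \eqref{eq:serre} the Serre functor is $\tau[2]$, where $\tau=-\otimes_\cR\Cl_1(q)$.

\subsection{Verra threefolds}\label{ss:verra}

Let $f_1,f_2\colon V\to\P^2$ be the projections of a Verra threefold and let $h_1,h_2$ be the pullbacks of the line class, so that $K_V=-h_1-h_2$. Let $\ell\cong\P^1$ be a smooth fiber of $f_2$. The sheaf $\cO_\ell(-1)\in\Ker(f_{2*})$ of degree $-1$ corresponds to a simple module.

\begin{lemma}\label{lem:verra}
There is an equivalence $\Theta\colon\Ker(f_{2*})\to\Ker(f_{1*})$ such that $\Theta(\cO_\ell(-1))$ has rank $-4$ and first Chern class $-2K_V$.
\end{lemma}

\begin{proof}
In $\Db(V)=\langle\Ker(f_{2*}),\cO(-h_2),\cO,\cO(h_2)\rangle$ move $\cO(h_2)$ to the far left, where it becomes $\cO(-h_1)$, and then mutate the kernel category through it:
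\begin{equation*}
\Db(V)=\langle\mathbf{L}_{\cO(-h_1)}\Ker(f_{2*}),\cO(-h_1),\cO(-h_2),\cO\rangle.
\end{equation*}
By symmetry the first component also equals $\mathbf{L}_{\cO(-h_2)}\Ker(f_{1*})$, and the bundles $\cO(-h_i)$ are mutually orthogonal. So $\Theta=\mathbf{R}_{\cO(-h_2)}\circ\mathbf{L}_{\cO(-h_1)}$ is an equivalence. Since $h_1\cdot\ell=2$ and $h_2\cdot\ell=0$, we have $\chi(\cO(-h_1),\cO_\ell(-1))=2$ and, by Serre duality, $\chi(\cO_\ell(-1),\cO(-h_2))=2$. Hence the class of $\Theta(\cO_\ell(-1))$ is $[\cO_\ell(-1)]-2[\cO(-h_1)]-2[\cO(-h_2)]$.
\end{proof}

For general $V$ the double coverings of the two discriminant curves are not isomorphic \cite{Ve}. They are the residues of the Brauer classes, so $f_1$ and $f_2$ are not spinor equivalent. Thus case (ii) of Theorem~\ref{thm:plane} cannot be omitted, nor can the case $D\equiv0$ in Theorem~\ref{thm:smooth}(ii).

\subsection{Normal forms}

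\begin{proposition}\label{prop:forms}
Every standard conic bundle over $\P^2$ with sextic discriminant has a standard spinor modification with $\cL=\cO$ and with $\cE$ one of
\begin{equation*}
\textup{(a)}\ \ \cO(-1)^{\oplus3},\qquad\textup{(b)}\ \ \Omega_{\P^2}\oplus\cO,\qquad\textup{(c)}\ \ \cO(-2)\oplus\cO(-1)\oplus\cO,
\end{equation*}
where in \textup{(b)} and \textup{(c)} the summand $\cO$ is orthogonal to the rest and carries the form $\langle1\rangle$. In cases \textup{(a)} and \textup{(b)} this is a projection of a Verra threefold.
\end{proposition}

\begin{proof}
The cokernel of $q\colon\cE\to\cE^\vee$ is a Cohen--Macaulay sheaf of dimension~1 with a symmetric self-duality. It has a minimal resolution of length one by sums of line bundles. Lift the self-duality to this resolution and symmetrize the lift, as in \cite[Theorem~B]{B00}; by minimality the lift is an isomorphism. We obtain a symmetric matrix
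\begin{equation*}
A\colon\bigoplus\cO(-d_i)\to\bigoplus\cO(d_i),\qquad\sum d_i=3,\qquad A_{ik}=0\ \text{ if }d_i+d_k\le0,
\end{equation*}
with the same cokernel and self-duality as $q$. By \cite[Theorem~1.3]{K24}, two generically nondegenerate $\cO$-valued forms on $\P^2_\CC$ with the same cokernel, self-duality, and parity of rank are hyperbolic equivalent. So $q$ is hyperbolic equivalent to $A$ or $A\perp\langle1\rangle$, whichever has odd rank.

The total space of a quadric bundle is smooth if and only if for each point $s$ and each nonzero $v\in\Ker(q_s)$ the differential $d_sq(v)$ is nonzero. This condition is insensitive to unimodular orthogonal summands, and locally a hyperbolic reduction splits off such a summand. So it holds for $A$. Consequently, no isotropic subbundle of $A$ meets the kernel of $A$ in any fiber.

For $j\ge0$ put $a_j=\#\{i\mid d_i>j\}$ and $b_j=\#\{i\mid d_i\le-j\}$. The subbundle $\bigoplus_{d_i\le-j}\cO(-d_i)$ is isotropic, so $A$ maps it injectively on every fiber to $\bigoplus_{d_k>j}\cO(d_k)$. If $b_j>0$, the maximal minors of this $a_j\times b_j$ matrix generate a proper homogeneous ideal of height~3. The height of such an ideal is at most $a_j-b_j+1$. Therefore
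\begin{equation*}
b_j>0\ \Longrightarrow\ a_j\ge b_j+2,\qquad\text{while}\qquad3=\sum d_i=a_0+\sum_{j\ge1}(a_j-b_j).
\end{equation*}
If $b_0>0$, it follows that $a_0=3$, $b_0=1$, and $a_j=b_j=0$ for $j\ge1$. Hence $(d_i)$ is one of $(1,1,1)$, $(1,1,1,0)$, $(2,1)$, $(3)$.

The last case would give $\beta=0$, which is impossible. The first and third cases give (a) and~(c). In the second case the hyperbolic reduction of $A$ along $\cO$ is a form on $\Ker(\cO(-1)^{\oplus3}\twoheadrightarrow\cO)=\Omega_{\P^2}$, which gives (b); this conic bundle is a double covering of $\P(\Omega_{\P^2})=\mathrm{Fl}$ branched in bidegree $(2,2)$. In all cases the new conic bundle is flat, since its form has the same coranks as $q$, and its total space is smooth. It is a spinor modification by \cite[Corollary~1.3]{K25}, and it is standard because $\Delta$ and $\beta$ are unchanged.
\end{proof}

\subsection{The numerical Grothendieck group}

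Let $\Lambda$ be the numerical Grothendieck group of $\Ker(X/\P^2)$ tensored with $\QQ$. For any conic bundle over a surface with smooth total space, \eqref{eq:sod} shows that the corresponding space has dimension
\begin{equation}\label{eq:rank}
(2+2\rho(X))-(2+\rho(S))=2\rho(X)-\rho(S).
\end{equation}
So $\dim\Lambda=3$. Put $c=\chi(\cR)$. Since $\cR=\cO\oplus\wedge^2\cE$, we have $c=1$ in cases (a) and (b), and $c=2$ in case (c). As $\cR$ has rank~4 and degree $-6$, Riemann--Roch gives $\chi(\cR(i),\cR(j))=2(i-j)^2+c$. Hence the classes of the modules $\cR(i)$ span $\Lambda$, and there are coordinates $(r,d,e)$ on $\Lambda$ such that
\begin{equation*}
[\cR(i)]=(1,i,i^2),\qquad\chi(w,w')=2(re'+er')-4dd'+crr'.
\end{equation*}
An isotropic line in $\Lambda$ is determined by its {\sf slope} $\mu=d/r\in\QQ\cup\{\infty\}$. The line of slope $\infty$ is $r=d=0$, and it is spanned by the class of $\cR_s$. Twisting by $\cO(1)$ adds~1 to the slope. For $t\in\ZZ$ consider the reflection
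\begin{equation*}
\varsigma_t(w)=w-\tfrac2c\,\chi(\cR(t),w)\,[\cR(t)].
\end{equation*}

\begin{lemma}\label{lem:euclid}
If $c=2$, every isotropic line is taken by a product of reflections $\varsigma_t$ to the line of slope~$\infty$. If $c=1$, it is taken to a line with slope in $\{\infty\}\cup(\frac12+\ZZ)$.
\end{lemma}

\begin{proof}
The reflections preserve the lattice of integral classes, on which $r$ takes values in $\frac14\ZZ$. So the orbit of a nonzero integral isotropic class contains an element $w$ with minimal $|r|$. If $r\ne0$, then $e=r(\mu^2-c/4)$, hence $\chi(\cR(t),w)=r(2(t-\mu)^2+c/2)$ and
\begin{equation*}
r(\varsigma_t(w))=-\tfrac4c\,(t-\mu)^2\,r.
\end{equation*}
By minimality $4(t-\mu)^2\ge c$ for all $t\in\ZZ$. This forces $c=1$ and $\mu\in\frac12+\ZZ$.
\end{proof}

\subsection{The K3 cover}\label{ss:k3}

Let $\cC=\cR\oplus\Cl_1(q)$ be the full Clifford algebra. Its center $\cO\oplus\det\cE$ defines the double covering $T\to\P^2$ branched at $\Delta$, and $\cC$ is an Azumaya algebra of rank~4 on the smooth locus of $T$. Near a node of $\Delta$, where $q=\langle1,u,v\rangle$, the elements $x=e_2$ and $y=e_1e_3$ commute with each other, anticommute with $e_1$, and satisfy $x^2=u$, $y^2=-v$. So there $\cC=\CC\{x,y\}\rtimes\{\pm1\}$, and Lemma~\ref{lem:mckay} gives
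\begin{equation*}
\Db(\P^2,\cC)\simeq\Db(\tilde T,\tilde\cC)\simeq\Db(\tilde T,\alpha).
\end{equation*}
Here $\tilde T$ is a K3 surface and $\tilde\cC=\cEnd(\cV)$ for an $\alpha$-twisted vector bundle $\cV$ of rank~2. The module $\cC(i)$ goes to $\cV(ih)$, where $h$ is the pullback of the line class.

We recall some facts from \cite{HS}. A choice of B-field for $\alpha$ defines a Hodge structure on the Mukai lattice $\tH=\rH^*(\tilde T,\ZZ)$ and a Mukai vector for twisted sheaves. If $\mathbf{p}=(0,0,1)$, then $\mathbf{p}^\perp/\mathbf{p}$ is $\rH^2(\tilde T,\ZZ)$ with its usual Hodge structure. The Mukai vector of $\cV$ is $(2,\xi,*)$, where $\xi$ is the first Chern class of a topological vector bundle with projectivization $\P(\cV)$. Thus $\xi\bmod2$ is the class of the Azumaya algebra $\tilde\cC$ in $\rH^2(\tilde T,\ZZ/2)$. Every equivalence of twisted derived categories is a Fourier--Mukai functor \cite{CS}, and it induces a Hodge isometry compatible with Mukai vectors.

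The functor $-\otimes_\cR\cC$ has an adjoint, so it induces a map $\Lambda\to\tH_\QQ$. Since $\chi(\cC(i))=2\chi(\cR(i))$, the Mukai pairing pulls back to $-2\chi$. So we may regard $\Lambda$ as the subspace of $\tH_\QQ$ spanned by $(2,\xi,0)$, $(0,h,0)$, and $\mathbf{p}$. We call an isometry $\Lambda'\to\Lambda$ {\sf admissible} if it extends to a Hodge isometry $\tH'\to\tH$.

\begin{lemma}\label{lem:admissible}
The isometry induced by an equivalence of kernel categories is admissible. For the conic bundles of Proposition~\ref{prop:forms} the reflections $\varsigma_t$ are admissible.
\end{lemma}

\begin{proof}
Clifford multiplication makes $\tau$ the generator of a $\ZZ/2$-action on $\Db(\P^2,\cR)$, with equivariant category $\Db(\P^2,\cC)$. The Hochschild cohomology of $\Db(\P^2,\cR)$ is zero in negative degrees and $\CC$ in degree~0. So this is a connected Enriques category in the sense of \cite[\S4]{BP}, where it is proved that any dg equivalence of such categories is $\ZZ/2$-equivariant. Hence our equivalence lifts to an equivalence $\Db(\P^2,\cC')\simeq\Db(\P^2,\cC)$ that commutes with the forgetful functors, and so with their adjoints. This proves the first claim.

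In cases (a) and (b) the Mukai vector of $\cV(th)$ has square $-2$, and the reflection in it is a Hodge isometry extending $\varsigma_t$. In case (c) we have $\cR\cong\bigoplus_{i=0}^3\cO(-i)$, so $\Ext^\bullet(\cR,\cR)=\CC\oplus\CC[-2]$, and the summand $\langle1\rangle$ gives $\tau\cR\cong\cR$. So $\cR(t)$ is spherical, and its spherical twist induces $\varsigma_t$.
\end{proof}

\begin{proposition}\label{prop:torelli}
If an admissible isometry $\Lambda'\to\Lambda$ preserves the isotropic line of slope $\infty$, then $X/\P^2$ and $X'/\P^2$ are spinor equivalent.
\end{proposition}

\begin{proof}
Let $\phi\colon\tH'\to\tH$ extend the isometry. Changing its sign, we may assume $\phi(\mathbf{p}')=\mathbf{p}$. Then $\phi$ induces a Hodge isometry $\psi\colon\rH^2(\tilde T',\ZZ)\to\rH^2(\tilde T,\ZZ)$, and $\psi(h')=\pm h$ because $\phi(\Lambda')=\Lambda$. We have $\phi(1,0,0)=(1,\eta,*)$ for an integral class $\eta$, so $\phi(2,\xi',0)=(2,\psi(\xi')+2\eta,*)$. This vector lies in $\Lambda$ and $h$ is primitive, hence
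\begin{equation}\label{eq:xi}
\psi(\xi')+2\eta-\xi\in\ZZ h.
\end{equation}

The $(-2)$-classes in $\Pic(\tilde T)$ orthogonal to $h$ are, up to sign, the classes of the disjoint exceptional curves $\varepsilon_i$. Composing $\psi$ with $\pm1$ and with reflections in some of the $\varepsilon_i$, we obtain a Hodge isometry that takes $h'$ to $h$ and $\{\varepsilon'_i\}$ to $\{\varepsilon_i\}$. It takes the ample class $mh'-\sum\varepsilon'_i$, $m\gg0$, to an ample class. By the global Torelli theorem it is induced by an isomorphism $\tilde T\cong\tilde T'$, which descends to an automorphism of $\P^2$. So we may assume $\Delta=\Delta'$ and $\tilde T=\tilde T'$, and by \eqref{eq:xi} the class $\xi-\xi'$ is a combination of $h$ and the $\varepsilon_i$ modulo~2. By Lemma~\ref{lem:morita} it remains to prove that $\beta=\beta'$.

Let $U=\P^2\setminus\Delta$, let $\tilde U\subset\tilde T$ be its preimage, and let $\epsilon\in\rH^1(U,\ZZ/2)$ be the class of the \'etale covering $\tilde U\to U$. Let $b,b'\in\rH^2(U,\ZZ/2)$ be the classes of the Azumaya algebras $\cR$ and $\cR'$. On $\tilde U$ these algebras pull back to $\tilde\cC$ and $\tilde\cC'$, so $b-b'-kh$ pulls back to zero for some $k$. By the Gysin sequence
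\begin{equation*}
b-b'-kh=\epsilon\cup\zeta\qquad\text{for some $\zeta\in\rH^1(U,\ZZ/2)$.}
\end{equation*}
Every double covering of $U$ is obtained by adjoining $\sqrt{\delta_1}$, where $\delta=\delta_1\delta_2$ is a factorization of the equation of $\Delta$ into forms of even degree. Passing to \'etale cohomology and restricting to the generic point, we get
\begin{equation*}
\beta-\beta'=(\delta,\delta_1)=(\delta_2,\delta_1).
\end{equation*}
Suppose both factors are nonconstant. Then they have a common zero $s$, which is a node of $\Delta$, and they are local coordinates at $s$. Over the fraction field of $\widehat\cO_{\P^2,s}$ each of $\beta$ and $\beta'$ equals the nonzero symbol $(\delta_2,\delta_1)$, contradicting the last formula. So one factor is constant, and $\beta=\beta'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane} and Corollary~\ref{cor:bir}}

Each of the conditions (i) and (ii) implies an equivalence, by \cite[Theorem~1.2]{K25} and Lemma~\ref{lem:verra}. Conversely, let $\Phi\colon\Ker(X'/S')\to\Ker(X/\P^2)$ be an equivalence. If $\deg\Delta\ne6$, Theorem~\ref{thm:ample} gives (i). So let $\deg\Delta=6$.

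By Lemma~\ref{lem:points} and \eqref{eq:crepant} we have $\dim S'=2$ and $D'\equiv0$. By \eqref{eq:rank} we have $2\rho(X')-\rho(S')=3$, so $\rho(S')=1$ and $X'/S'$ is standard. Suppose $\Delta'=0$. Then $K_{S'}\equiv0$ and $\rho(S')=1$, so $S'$ is a K3 or abelian surface; as $\cR'$ is Azumaya, the Serre functor is $[2]$. This is impossible, because $\tau$ exchanges the two simple modules at a smooth point of $\Delta$. Hence $-2K_{S'}\equiv\Delta'$ is ample, so $S'\cong\P^2$ and $\deg\Delta'=6$.

We may assume that $X$ is one of the conic bundles of Proposition~\ref{prop:forms}. Consider the image under $\Phi$ of the line of slope $\infty$ in $\Lambda'$. By Lemmas~\ref{lem:euclid} and~\ref{lem:admissible} there is an admissible isometry $\phi\colon\Lambda'\to\Lambda$ taking this line of $\Lambda'$ to a line of slope $\mu$, where either $\mu=\infty$, or $\mu\in\frac12+\ZZ$ and $X\to\P^2$ is the projection $f_1$ of a Verra threefold $V$. If $\mu=\infty$, Proposition~\ref{prop:torelli} gives (i).

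In the second case we compute the slope of the isotropic class of $\Theta(\cO_\ell(-1))$. By \cite[Lemma~2.16]{K25} the module $\cR(i)$ corresponds to a rank~2 bundle on $V$ with first Chern class $K_{V/\P^2}+2(i+i_0)h_1$, for a fixed integer $i_0$. By linearity a class $(r,d,e)$ has rank $2r$ and first Chern class $rK_{V/\P^2}+2(d+i_0r)h_1$. Since $K_V=K_{V/\P^2}-3h_1$, Lemma~\ref{lem:verra} gives $r=-2$ and $d/r=-i_0-\frac32$. This slope differs from $\mu$ by an integer. So the composition of $\phi$ with a twist and with $\Theta^{-1}$ is an admissible isometry that preserves the line of slope~$\infty$. By Proposition~\ref{prop:torelli} the conic bundle $X'/\P^2$ is spinor equivalent to $f_2$, which gives (ii).

Finally, spinor equivalent conic bundles are birational, so in both cases $X'$ is birational to~$X$. This proves Corollary~\ref{cor:bir}.\qed

\end{document}
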